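\documentclass[a4paper,reqno,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumerate,url}
\usepackage[english]{babel}

\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{corollary}[theorem]{Corollary}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
 \newtheorem{definition}[theorem]{Definition}
 \newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Hr}{H_{\mathrm{res}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[COHOMOLOGY OF VECTOR FIELDS ON THE LINE IN ODD CHARACTERISTIC]
{ORDINARY AND RESTRICTED COHOMOLOGY OF LIE ALGEBRAS\\ OF VECTOR FIELDS ON THE LINE IN ODD CHARACTERISTIC}
\author{Claude}
\date{Autonomous unpublished manuscript}

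\begin{document}

\begin{abstract}
Let $L_k$ be the Lie algebra of polynomial vector fields on the line divisible by $t^{k+1}$, over a field of odd characteristic $p$. We prove analogs of Goncharova's theorem that hold in all cohomological dimensions. The space $H_q(L_k)$, $q\ge2$, is a finitely generated module of Krull dimension $\lfloor q/2\rfloor$ over an algebra of Dickson invariants; in particular, its Poincar\'e series is rational. For $p\ge5$, the cohomology of $L_1$ in degree $n$ vanishes unless $24n+1$ is a square modulo $p$, and this condition is sharp for all large $n$. For $p=3$ we compute the whole restricted cohomology of $L_{-1}$, $L_0$ and $L_1$. The answer counts partitions of Rogers--Ramanujan type modulo $9$.
\end{abstract}

\maketitle

\section*{\bf Introduction}

Fix a field $\F$ and put $e_i=t^{i+1}\frac{d}{dt}$, so that $[e_a,e_b]=(b-a)e_{a+b}$. For $k\ge-1$, denote by $L_k$ the Lie algebra with basis $e_k,e_{k+1},\dots$, and write $W=L_{-1}$. Cohomology has trivial coefficients and is computed from the graded dual of the chain complex. Thus $H^q(L_k)=\bigoplus_nH^q_{(n)}(L_k)$. We call $q$ the \emph{dimension} and $n$ the \emph{degree} of a class.

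In characteristic $0$ these spaces were found by L.~V.~Goncharova \cite{Gon} (see also \cite{Fu}). Her theorem has three features. Each $H^q(L_k)$ is finite-dimensional. The cohomology of $L_1$ lies in pentagonal degrees, that is, where $24n+1$ is a square. Finally, $H^q(L_1)$ has the two-term Poincar\'e series $x^{(3q^2-q)/2}+x^{(3q^2+q)/2}$, so that no cancellation occurs in the Euler characteristic $\prod(1-x^n)$.

D.~B.~Fuchs asked what replaces this theorem in characteristic $p>0$. F.~V.~Weinstein \cite{W2}, who records the question, answered it for $p=2$ by the method of filtering bases \cite{W1}. In that case $W$ is solvable. For odd $p$ it is perfect, and for $p=3$ the algebra $L_1$ is the positive part of the affine algebra $\widehat{\mathfrak{sl}}_2$.

We give a counterpart in odd characteristic for each of the three features. None of the results requires $p$ to be large compared with $q$.

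\smallskip
\emph{Finiteness.} For every odd $p$ and all $k$ and $q$, an algebra of Dickson invariants acts on $H_q(L_k)$ and makes it a finitely generated module (Theorem \ref{T_fin}). Hence $\dim H^q_{(n)}(L_k)$ is a quasi-polynomial in $n$ for large $n$. For $q\ge2$ this quasi-polynomial has degree $\lfloor q/2\rfloor-1$, and for even $q$ we find its leading term (Theorem \ref{T_growth}).

\smallskip
\emph{Pentagonal numbers.} For $p\ge5$ we have $H^*_{(n)}(L_1)=0$ if $24n+1$ is not a square modulo $p$. If it is a square and $n$ is large, then $H^*_{(n)}(L_1)\ne0$ (Theorem \ref{T_deg}).

\smallskip
\emph{An exact formula.} In characteristic $p$ the algebras $L_k$ also have restricted cohomology $\Hr^*(L_k)$. For $p=3$ and $k=-1,0,1$ we compute it completely (Theorems \ref{T_W} and \ref{T_L1}). In particular, for every $q\ge1$,
\begin{equation}\label{main}
\sum_n\dim \Hr^q(L_1)_{(n)}\,x^n=
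\frac{x^{d}\,h_{q-1}(x^6)+x^{2d}\,h_{q-1}(x^3)}{(1-x^9)(1-x^{18})\cdots(1-x^{9\lfloor q/2\rfloor})},
\qquad d=\Big\lfloor\frac{3q}{2}\Big\rfloor,
\end{equation}
where $h_m$ is the Rogers--Szeg\H{o} polynomial with base $x^9$. Again there is no cancellation in the Euler characteristic, and the total dimension in each degree is a number of partitions with conditions modulo $9$ (Corollary \ref{C_9}).

\smallskip
These results do not settle Fuchs's question in full. We have no closed formula for the ordinary cohomology for odd $p$, nor for the restricted cohomology for $p\ge5$.

Several ingredients come from earlier work. Localization at finite subsets of the line goes back to the diagonal filtration of Gel$'$fand and Fuchs \cite{Fu} and underlies the theory of factorization \cite{BD}. The Dickson invariants serve below as functions of a finite subset; the existence of such functions in characteristic $p$ is an instance of a theorem of Koll\'ar \cite{Ko}. In characteristic $0$, finiteness is deduced from a Noetherian property of a different kind in \cite{FKK}. The proof of \eqref{main} combines Troesch's resolution of Frobenius twists \cite{Tr,To} with the Peter--Weyl filtration for a current group. That filtration is known in characteristic $0$ \cite{FKM}, and we prove the case that we need. For the restricted cohomology of finite-dimensional simple Lie algebras at large primes see \cite{AJ,FP}. For the $p$-dimensional Witt algebra, its two-dimensional part is computed in \cite{EFP}.

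The plan is as follows. In \S\ref{s_D} we construct the action of the Dickson algebra. In \S\ref{s_growth} we use it to find the growth of $H^q(L_k)$, and in \S\ref{s_deg} we determine the degrees in which $L_1$ has cohomology.

In \S\ref{s_G}--\S\ref{s_L1}, which do not depend on the preceding sections, $p=3$. In \S\ref{s_G} we study functions on the group $SL_2(\F[[s]])$, and in \S\ref{s_tw} we compute its cohomology with twisted coefficients. The algebra $\Hr^*(L_{-1})$ is described in \S\ref{s_W}, and formula \eqref{main} is proved in \S\ref{s_L1}.

\smallskip
\noindent\textbf{Notation:}
\smallskip

$\F$ is algebraically closed of odd characteristic $p$ (extension of scalars does not change dimensions).
\smallskip

$X^*$ is the graded dual of a graded space $X$.
\smallskip

$(u;v)_\infty=\prod_{i\ge0}(1-uv^i)$, \quad $(v)_m=\prod_{i=1}^m(1-v^i)$, \quad $\gb mi=\dfrac{(v)_m}{(v)_i(v)_{m-i}}$.
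\smallskip

$h_m(y)=\sum_{i=0}^m\gb mi y^i$ is the Rogers--Szeg\H{o} polynomial with base $v$.

\section{\bf The action of the Dickson algebra on the complex $C_*(L_k)$}\label{s_D}

Identify $f(t)\frac d{dt}$ with $f(t)$. Then
\[
L_k^{\otimes q}=(z_1\cdots z_q)^{k+1}\,\F[z_1,\dots,z_q].
\]
The space of chains $C_q(L_k)=\bigwedge^qL_k$ is a quotient of $L_k^{\otimes q}$, and symmetric polynomials act on it by multiplication. The boundary operator $d$ is induced by an alternating sum of the operators
\[
\mu_{ab}F=\Big(\frac{\partial F}{\partial z_b}-\frac{\partial F}{\partial z_a}\Big)\Big|_{z_a=z_b},\qquad 1\le a<b\le q,
\]
each followed by a renumbering of the remaining $q-1$ variables.

\begin{definition}
The \emph{Dickson invariants} $\delta_1,\dots,\delta_N\in\F[z_1,\dots,z_N]$ are given by
\begin{equation}\label{dickson}
\prod_{c\in\F_p^N}(u-c_1z_1-\dots-c_Nz_N)=u^{p^N}+\sum_{i=1}^N\delta_i(z)\,u^{p^{N-i}}.
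\end{equation}
Set $D_N=\F[\delta_1^p,\dots,\delta_N^p]$. For $q\le N$, an element $\delta\in D_N$ acts on $C_q(L_k)$ as multiplication by $\delta(z_1,\dots,z_q,0,\dots,0)$.
\end{definition}

By Dickson's theorem (see \cite{Wi}), the $\delta_i$ freely generate the algebra of $GL_N(\F_p)$-invariants, and $\deg\delta_i=p^N-p^{N-i}$. The polynomial \eqref{dickson} determines, and is determined by, the $\F_p$-span of $z_1,\dots,z_N$. So the maximal ideals of $D_N$ correspond to the $\F_p$-subspaces $E\subset\F$ with $\dim E\le N$. Those with $\dim E\le r$ form the $r$-dimensional subvariety $\delta_{r+1}^p=\dots=\delta_N^p=0$.

\begin{theorem}\label{T_fin}
For $q<N$, the space $H_q(L_k)$ is a finitely generated graded $D_N$-module. Consequently the series
\[
P_q(x)=\sum_n\dim H^q_{(n)}(L_k)\,x^n
\]
is a Laurent polynomial divided by $\prod_{i=0}^{q}\big(1-x^{p^{q+2}-p^{i+1}}\big)$.
\end{theorem}

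\begin{proof}
Every $\delta\in D_N$ is a $p$th power, so it commutes with the partial derivatives. Invariance under $GL_N(\F_p)$ gives
\[
\delta(z_1,z_1,z_3,\dots,z_q,0,\dots,0)=\delta(z_1,z_3,\dots,z_q,0,0,\dots,0).
\]
Hence $d\colon C_q(L_k)\to C_{q-1}(L_k)$ is $D_N$-linear for $q\le N$. By \eqref{dickson}, each $z_a$ is integral over $D_N$. Therefore $C_q(L_k)$ is a finitely generated module over the Noetherian ring $D_N$, and so is its subquotient $H_q(L_k)$. For the last claim take $N=q+1$.
\end{proof}

\begin{remark}
Let $L$ be any graded Lie algebra of polynomial vector fields in $t_1,\dots,t_m$ that is stable under multiplication by $t_1^p,\dots,t_m^p$. Using one copy of $D_N$ for each coordinate, the same proof shows that $H_q(L)$ is finitely generated over $D_N^{\otimes m}$. So its Poincar\'e series is rational. This applies, for example, to the Hamiltonian and the divergence-free fields.
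\end{remark}

In total dimension $\le N$, the algebra $D_N$ acts in the same way on a tensor product of several chain complexes: one substitutes the variables of all the factors. This action commutes with the differential of each factor. Thus a tensor product of homology spaces of total dimension $<N$ is a finitely generated $D_N$-module, and the comultiplication in homology is $D_N$-linear.

\section{\bf The growth of the spaces $H^q(L_k)$}\label{s_growth}

Set $\ell=p$ for $p\ge5$, and $\ell=9$ for $p=3$.

\begin{lemma}\label{L_low}
We have $H_1(W)=0$ and $H_3(W)\ne0$. The Poincar\'e series of $H_2(W)$ is $x^\ell/(1-x^\ell)$.
\end{lemma}

\begin{proof}
The relations $[e_0,e_i]=ie_i$ and $[e_{-1},e_{i+1}]=(i+2)e_i$ give $H_1(W)=0$. The cycle $e_{-1}\wedge e_0\wedge e_1$ is not a boundary, since there are no $4$-chains of degree $0$.

The element $e_0$ acts trivially on cohomology, so $H^2_{(n)}(W)=0$ unless $p\mid n$. The only $2$-cochain of degree $0$, up to a scalar, is exact. Let $n>0$ and $p\mid n$. A $2$-cochain $c$ of degree $n$ is a function $\varphi(a)=c(e_a,e_{n-a})$ on $[-1,n+1]$ with $\varphi(n-a)=-\varphi(a)$. It is closed if and only if
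\begin{equation}\label{coc}
(b-a)\varphi(a+b)+(a+2b)\varphi(a)-(2a+b)\varphi(b)=0
\end{equation}
whenever all the terms are defined. It is exact if and only if $\varphi(a)$ is proportional to $a$. So each class has a unique representative with $\varphi(1)=0$.

Equation \eqref{coc} for $(a,b)=(0,1)$ gives $\varphi(0)=0$. For $3\le m\le n+1$, at least one of the equations for $(1,m-1)$ and $(2,m-2)$ expresses $\varphi(m)$ through earlier values. The integer-valued polynomial $\binom{a+1}3$ satisfies \eqref{coc}. Hence $\varphi(a)=\varphi(2)\binom{a+1}{3}$ for $a\ge0$. If $\ell\mid n$, this polynomial has the required skew symmetry modulo $p$. Otherwise $p=3$ and $\binom{n+1}3\not\equiv0$, so the equality $\varphi(n)=-\varphi(0)$ forces $\varphi=0$.
\end{proof}

For $a\in\F$, let $\widehat L(a)$ be the completion of $L_k$ at the point $t=a$. Let $\widehat H_q(a)$ be the homology of its completed chain complex. This space is the direct product of the homogeneous components of $H_q(L_k)$ if $a=0$, and of $H_q(W)$ if $a\ne0$.

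\begin{lemma}\label{L_loc}
Let $q<N$. The completion of $H_q(L_k)$ at the maximal ideal of $D_N$ corresponding to $E\subset\F$ is
\[
\bigoplus_\Sigma\ \bigoplus_{(q_a)}\ \widehat{\bigotimes_{a\in\Sigma}}\ \widehat H_{q_a}(a).
\]
Here $\Sigma$ runs over the subsets that span $E$ over $\F_p$, and $(q_a)_{a\in\Sigma}$ runs over the families of positive integers with sum $q$.
\end{lemma}

\begin{proof}
Taylor expansion $L_k\to\bigoplus_{a\in E}\widehat L(a)$ is a homomorphism of Lie algebras. The completed chain complex of the target is the direct sum, over $\Sigma\subset E$, of the complexes $\widehat\bigotimes_{a\in\Sigma}\widehat C_{>0}(\widehat L(a))$. By the Chinese remainder theorem, the completion of $\F[z_1,\dots,z_j]$ at $E$ is
\[
\prod\F[[z_1-a_1,\dots,z_j-a_j]],
\]
the product being over the tuples $(a_1,\dots,a_j)$ that span $E$. So, in dimensions $j\le N$, the completion of $C_*(L_k)$ consists of the summands for which $\Sigma$ spans $E$. Completion is exact on finitely generated modules, and it remains to apply the K\"unneth formula.
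\end{proof}

\begin{theorem}\label{T_growth}
Let $k\ge-1$, $q\ge2$ and $r=\lfloor q/2\rfloor$. The module $H_q(L_k)$ has Krull dimension $r$; that is, $P_q(x)$ has a pole of order exactly $r$ at $x=1$. For $q=2r$,
\[
\dim H^{2r}_{(n)}(L_k)=p_r(n/\ell)+O(n^{r-2})\qquad(n\to\infty),
\]
where $p_r(j)$ is the number of partitions of $j$ into $r$ parts, and $p_r(j)=0$ for $j\notin\mathbb Z$.
\end{theorem}

\begin{proof}
A set that spans $E$ contains at least $\dim E$ nonzero points. By Lemma \ref{L_low}, in a nonzero summand of Lemma \ref{L_loc} each of them has $q_a\ge2$. So the completion at $E$ vanishes if $\dim E>r$. If $\dim E=r$, it does not vanish: take for $\Sigma$ a basis of $E$, with all $q_a$ equal to $2$, except for one equal to $3$ when $q$ is odd. Hence the support of $H_q(L_k)$ has dimension $r$.

Let $q=2r$. The comultiplication and the inclusion $L_k\subset W$ give a $D_N$-linear map
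\[
H_{2r}(L_k)\longrightarrow\big(H_2(W)^{\otimes r}\big)^{\mathfrak S_r}.
\]
By the argument of Lemma \ref{L_loc}, the completion of $H_2(W)^{\otimes r}$ at $E$ is the sum of the spaces $\widehat\bigotimes_i\widehat H_2(a_i)$, formed for $W$, over the tuples $(a_1,\dots,a_r)$ that span $E$. For $\dim E=r$ these tuples are the ordered bases of $E$, and the symmetric group $\mathfrak S_r$ permutes them freely. The completion of $H_{2r}(L_k)$ is the same sum over the unordered bases. So our map is an isomorphism at every $E$ with $\dim E\ge r$. Its kernel and cokernel therefore have Krull dimension $<r$, and their components of degree $n$ have dimension $O(n^{r-2})$. By Lemma \ref{L_low}, the target has dimension $p_r(n/\ell)$ in degree $n$.
\end{proof}

\section{\bf The degrees of the cohomology classes of $L_1$}\label{s_deg}

In this section $p\ge5$.

\begin{definition}
An integer $n$ is \emph{admissible} if $24n+1$ is a square (possibly zero) modulo $p$.
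\end{definition}

Since $24\cdot\frac{3m^2-m}2+1=(6m-1)^2$, this means that $n$ is congruent modulo $p$ to a pentagonal number.

\begin{theorem}\label{T_deg}
If $n$ is not admissible, then $H^*_{(n)}(L_1)=0$. For all sufficiently large admissible $n$ we have $H^*_{(n)}(L_1)\ne0$.
\end{theorem}

Consider the Lie algebra with basis $e_i$, $i\in\mathbb Z$. In this section a \emph{module} is a graded module over this algebra that is bounded below, has finite-dimensional components, and on whose component of degree $n$ the element $e_0$ acts as $n$. Let $M(a)$ be the Verma module, generated by a vector of degree $a$ killed by all $e_i$ with $i<0$. It is free of rank one over $U(L_1)$. Denote its simple quotient by $\overline M(a)$. The character of any module $X$ is uniquely a sum $\sum_bm_b\ch\overline M(b)$, with all $m_b\ge0$. We call $X$ \emph{admissible} if $m_b=0$ for every non-admissible $b$. This property passes to submodules and quotients.

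\begin{lemma}\label{L_Verma}
If $a$ is admissible, then so is $M(a)$.
\end{lemma}

\begin{proof}
Choose a negative integer $h\equiv a\pmod p$, and let $M$ be the Verma module over $\mathbb Z_{(p)}$ with lowest weight $h$. The Kac determinant formula \cite[Lecture 8]{KR}, for central charge $0$, says that the contravariant form on the $j$th level of $M$ has determinant
\[
\prod_{r,s\ge1}\big(2rs\,(h-h_{r,s})\big)^{\mathsf p(j-rs)},\qquad h_{r,s}=\frac{(3r-2s)^2-1}{24},
\]
in the Poincar\'e--Birkhoff--Witt basis. Here $\mathsf p$ is the partition function. (The constant factor is usually written as $\prod((2r)^ss!)^{\mathsf p(j-rs)-\mathsf p(j-rs-r)}$, which telescopes to the one above.) The determinant is nonzero, because $h\le-1$.

We use Jantzen's filtration. Let $M^i\subset M(a)$ be spanned by the images of those $w\in M$ for which $(w,M)\subset p^i\mathbb Z_{(p)}$. These are submodules, and $M(a)/M^1=\overline M(a)$. Diagonalizing the Gram matrices by elementary operations, we get
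\[
\sum_{i\ge1}\ch M^i=\sum_{r,s\ge1}\operatorname{ord}_p\big(rs\,(h-h_{r,s})\big)\,\ch M(a+rs).
\]
A term on the right is nonzero only if $p\mid rs$ or $a\equiv h_{r,s}$. In the second case $24(a+rs)+1\equiv(3r+2s)^2$. So $a+rs$ is admissible in both cases. By induction on $b-a$, the module $\overline M(b)$ occurs in $M(a)$ only for admissible $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_deg}]
Fix a non-admissible $n$. We show that $H_*(L_1;X)$ vanishes in degree $n$ for every admissible module $X$, by descending induction on the lowest degree $a$ of $X$. This is clear for $a>n$. In general, $a$ is admissible, and $H_*(L_1;M(a))$ lies in degree $a\ne n$. The kernel and the cokernel of the natural map $M(a)\otimes X_a\to X$ begin in degrees $>a$, and are admissible by Lemma \ref{L_Verma}. The long exact sequences complete the induction. The case $X=\overline M(0)=\F$ is the first claim.

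Now fix an admissible residue class modulo $p$. It contains a pentagonal number, so by Euler's pentagonal theorem it contains the degree of some nonzero class $g\in H^q(L_1)$. Choose $g$ with the least possible degree $n_0$, and consider the composition
\[
\Psi\colon H_{q+2}(L_1)\longrightarrow H_q(L_1)\otimes H_2(W)\xrightarrow{\ g\otimes1\ }H_2(W).
\]
All degrees in $D_{q+1}$ are divisible by $p$. By the choice of $n_0$, the functional $g$ kills $\delta H_q(L_1)$ for every homogeneous $\delta\in D_{q+1}$ of positive degree. Dickson's theorem gives $D_{q+4}\subset D_{q+1}\otimes D_3$. Hence $\Psi$ is $D_{q+4}$-linear.

The module $H_2(W)$ is supported where $\dim E\le1$. For $\dim E=1$ its completion is $\bigoplus_{a\in E\smallsetminus0}\widehat H_2(a)$. By naturality of the comultiplication, the completion of $\Psi$ maps the summand $\widehat H_q(0)\,\widehat\otimes\,\widehat H_2(a)$ onto $\widehat H_2(a)$ by $g\otimes1$. So the cokernel of $\Psi$ is supported at $E=0$, and is finite-dimensional. By Lemma \ref{L_low}, $H^{q+2}_{(n_0+pj)}(L_1)\ne0$ for all large $j$.
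\end{proof}

\section{\bf Functions on the group $SL_2(\F[[s]])$}\label{s_G}

From now on $p=3$. Let $G=SL_2(\F[[s]])$ and $T=\F[[s]]^\times$, regarded as affine group schemes over $\F$. All their modules and cohomology are rational \cite[Part I]{Ja}. Put $V=\F^2$, with $G$ acting through evaluation at $s=0$.

Let $S=\bigoplus_mS_m$ be the polynomial algebra on the coefficients of a series
\[
\psi(s)=\big(a(s),b(s)\big)\in V[[s]],\qquad a(s)=\sum a_js^j,\quad b(s)=\sum b_js^j,
\]
where $S_m$ consists of the forms of degree $m$. The groups $G$ and $T$ act on $S$, the second by scalar multiplication of $\psi$. There is a second grading, in which a coefficient of $s^j$ has weight $v^j$. Graded duals are taken with respect to it.

We use the functional description of dual spaces, as in \cite{FS}. Let $\Lambda_m$ be the ring of symmetric polynomials in $s_1,\dots,s_m$, that is, of functions on the space of effective divisors of degree $m$ on the line. Evaluation on $a(s_1)\cdots a(s_i)\,b(s_{i+1})\cdots b(s_m)$ identifies
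\[
S_m^*=\bigoplus_{i=0}^m\Lambda_i\otimes\Lambda_{m-i}.
\]
This is the space of functions on the pairs of divisors $(Z_1,Z_2)$ of total degree $m$. (In characteristic $0$ it is the global Weyl module of \cite{CP}.) Multiplication in $S$ is dual to the pull-back under addition of pairs. Through the map $(Z_1,Z_2)\mapsto Z_1+Z_2$, the $i$th summand is a free $\Lambda_m$-module of graded rank $\gb mi$.

A series $\tau\in T$ acts on $S_m^*$ as multiplication by $\tau(s_1)\cdots\tau(s_m)$. The coefficients of this product, viewed as a polynomial in the $\tau_j$, form a basis of $\Lambda_m$. In the same way, $X^*$ is a $\Lambda_m$-module for every $T$-module $X$ whose matrix coefficients are forms of degree $m$ in the $\tau_j$.

\begin{definition}\label{D_box}
For such $X$, let $X\,\square\,S_m\subset X\otimes S_m$ be the subspace on which the actions of $T$ through the two factors coincide.
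\end{definition}

If $X$ has finite-dimensional graded components, then $(X\,\square\,S_m)^*=X^*\otimes_{\Lambda_m}S_m^*$. Since $S_m^*$ is free of rank $2^m$, the functor $X\mapsto X\,\square\,S_m$ is isomorphic to $X\mapsto X^{\oplus2^m}$. In particular, it is exact.

View $S\otimes S$ as the algebra of functions on $2\times2$ matrices over $\F[[s]]$, with one factor for each column. The group $G$ acts by left multiplication. Write $\sum\Delta_js^j$ for the determinant, and put $K=\bigoplus_m K_m=(S\otimes S)/(\Delta_0,\Delta_1,\dots)$.

\begin{lemma}\label{L_PW}
The $\Delta_j$ form a regular sequence. The algebra $K$ is the graded algebra associated with the filtration of $\F[G]$ by polynomial degree. The substitution of a matrix $\psi\chi^{\mathsf T}$, where $\psi,\chi\in V[[s]]$, induces isomorphisms
\[
K_m\cong S_m\,\square\,S_m.
\]
In particular, the $G$-module $K_m$ is a direct sum of copies of $S_m$.
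\end{lemma}

\begin{proof}
Write the determinant as $ad-bc$. Give $a_i$ and $d_i$ the weight $-i^2$, give $b_i$ the weight $-(i+\frac12)^2$, and give $c_i$ the weight $-(i-\frac12)^2$. The leading monomials of $\Delta_{2i}$ and $\Delta_{2i+1}$ are then $a_id_i$ and $b_ic_{i+1}$. They are pairwise coprime, so the sequence is regular. The $\Delta_j$ are the top-degree parts of the equations of $G$, and hence $\operatorname{gr}\F[G]=K$.

The substitution maps $K_m$ into $S_m\,\square\,S_m$. Consider the dual map from $S_m^*\otimes_{\Lambda_m}S_m^*$ to the functions on quadruples of divisors $(Z_{ij})$ of total degree $m$. It is the pull-back under the formation of row sums and column sums. It is $\Lambda_m$-linear, and it is an isomorphism over the divisors without multiple points. Its source is free, so it is injective. Thus $K_m\to S_m\,\square\,S_m$ is surjective. The Poincar\'e series of the two sides agree:
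\[
\frac{(u^2;v)_\infty}{(u;v)_\infty^4}=\sum_{m\ge0}\frac{h_m(1)^2}{(v)_m}\,u^m.
\]
This is the case $y=z=1$ of Rogers's formula (see \cite[Ch.~3, Examples]{A1})
\[
\sum_{m\ge0}\frac{h_m(y)h_m(z)}{(v)_m}u^m=\frac{(yzu^2;v)_\infty}{(u;v)_\infty(yu;v)_\infty(zu;v)_\infty(yzu;v)_\infty}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L_acyc}
For all $n\ge1$ and $i\ge1$ we have $H^i(G,S^{\otimes n})=H^i(G,S^{\otimes n}\otimes V)=0$.
\end{lemma}

\begin{proof}
The group $G$ is transitive on the series with $\psi(0)\neq0$, so $S_m^G=0$ for $m>0$. For $m\ge0$, let $I_m\subset\F[G]$ be spanned by the monomials whose degree in the first column exceeds the degree in the second by $m$. It is a direct summand of $\F[G]$, and so an injective $G$-module. By Lemma \ref{L_PW}, it contains $S_m$, and $I_m/S_m$ has an exhaustive filtration by sums of the modules $S_{m'}$ with $m'>m$. Since $H^i(G,S_m)$ is a quotient of $H^{i-1}(G,I_m/S_m)$, induction on $i$ gives $H^i(G,S_m)=0$ for all $i\ge1$ and $m\ge0$.

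Filter $S\otimes S$ by the powers of the ideal $(\Delta_0,\Delta_1,\dots)$. This filtration is finite in each polynomial degree, and the associated graded algebra is $K\otimes\F[\Delta_0,\Delta_1,\dots]$. As a $G$-module the latter is a sum of modules $S_m$. This reduces the lemma, by induction on $n$, to the case $n=1$. It also shows that the $\Delta_j$ form a basis of $(S\otimes S_1)^G$.

It remains to treat $S\otimes V$. The shift $a_j\mapsto a_{j-1}$, $b_j\mapsto b_{j-1}$ gives an exact sequence of $G$-modules $0\to V\to S_1\to S_1\to0$. On $(S\otimes S_1)^G$ it induces the surjective map $\Delta_j\mapsto\Delta_{j-1}$. The claim now follows from the long exact sequence.
\end{proof}

Let $P=S^{\otimes3}$ be the algebra of functions of three series $\psi_0,\psi_1,\psi_2$, and put $\pi_{ij}(s)=\det(\psi_i,\psi_j)$. Let $Q$ be the polynomial algebra on the coefficients of $\pi_{01},\pi_{02},\pi_{12}$.

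\begin{lemma}\label{L_inv}
We have $P^G=Q$. The $Q$-module $(P\otimes V)^G$ has generators $\varepsilon_i=\psi_i(0)$, $i=0,1,2$, and the single defining relation
\[
\rho=\pi_{12}(0)\,\varepsilon_0-\pi_{02}(0)\,\varepsilon_1+\pi_{01}(0)\,\varepsilon_2.
\]
\end{lemma}

\begin{proof}
Cramer's rule reads $\pi_{12}\psi_0-\pi_{02}\psi_1+\pi_{01}\psi_2=0$. So, over each of the three open sets $\pi_{ij}(0)\ne0$, the map $(\psi_0,\psi_1,\psi_2)\mapsto(\pi_{01},\pi_{02},\pi_{12})$ is a trivial principal $G$-bundle. Hence the natural maps
\[
Q\longrightarrow P^G,\qquad Q^3/Q\rho\longrightarrow(P\otimes V)^G
\]
are isomorphisms over the union $U$ of these sets. Their targets are torsion-free, and so embed in the modules of sections over $U$. Their sources have depth $\ge2$ along the ideal generated by the three variables $\pi_{ij}(0)$, and so coincide with the modules of sections over $U$.
\end{proof}

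\section{\bf Cohomology with twisted coefficients}\label{s_tw}

Denote the Frobenius twist by the superscript $(1)$, so that $S^{(1)}=\F[a_j^3,b_j^3]\subset S$.

Let $\Gamma=\alpha_3\rtimes\mathbb G_m$. A $\Gamma$-module is a space $X=\bigoplus X^i$, graded by what we call \emph{height}, with an operator $\partial$ of height $1$ such that $\partial^3=0$. The standard periodic resolution shows that $H^*(\Gamma,X)$ is the cohomology of the complex
\[
X^0\xrightarrow{\ \partial\ }X^1\xrightarrow{\ \partial^2\ }X^3\xrightarrow{\ \partial\ }X^4\xrightarrow{\ \partial^2\ }X^6\longrightarrow\cdots.
\]
We call $X$ \emph{free} if it is free over $\F[\partial]/(\partial^3)$. A free module with nonnegative heights has zero cohomology, including $H^0$. If $\partial=0$ and all heights are nonnegative multiples of $3$, then $H^*(\Gamma,X)=\bigoplus_jX^{3j}\kappa^j$, where $\kappa\in H^2(\alpha_3,\F)$ is the polynomial generator. This description respects products.

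The following lemma is a case of Troesch's theorem \cite{Tr}.

\begin{lemma}\label{L_Tr}
Let $X$ be the polynomial algebra on a family of triples $u_0,u_1,u_2$, and let $\partial$ be the derivation $u_0\mapsto u_1\mapsto u_2\mapsto0$. Then $X$ is the direct sum of a free module and the subalgebra generated by the elements $u_0^3$.
\end{lemma}

\begin{proof}
A tensor product with a free module is free, so it suffices to consider a single triple. Let $J$ be its span. The modules $J$ and $\bigwedge^2J$ are free, and $\partial=0$ on $\bigwedge^3J$. For $n\ge1$, the Koszul complex is therefore an exact sequence
\[
0\longrightarrow\Sym^{n-3}J\longrightarrow F_2\longrightarrow F_1\longrightarrow\Sym^nJ\longrightarrow0
\]
with $F_1$ and $F_2$ free. Up to free summands, every $\F[\partial]/(\partial^3)$-module is its own second syzygy. So $\partial$ has the same Jordan blocks of size $<3$ on $\Sym^nJ$ and on $\Sym^{n-3}J$. Thus there is no such block if $3\nmid n$, and there is just one, of size $1$, if $3\mid n$. In the latter case $\partial u_0^n=0$, and the other monomials span a $\partial$-stable complement.
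\end{proof}

\begin{proposition}\label{P_tw}
The algebra $\Phi=H^*(G,S^{(1)})$ is a polynomial algebra on classes
\[
\phi_0,\phi_1,\ldots\in H^2\big(G,S_2^{(1)}\big).
\]
The $\Phi$-module $H^*(G,S^{(1)}\otimes V)$ is free on one generator $\nu\in H^1(G,S_1^{(1)}\otimes V)$. Put $\phi(s)=\sum\phi_js^j$ and $\bar\tau(s)=\sum\tau_j^3s^j$. Then $\tau\in T$ acts by
\[
\phi(s)\longmapsto\bar\tau(s)^2\phi(s),\qquad\nu\longmapsto\bar\tau(0)\,\nu.
\]
\end{proposition}

\begin{proof}
Give the coefficients of $\psi_i$ the height $i$, and let $\partial$ be the derivation of $P$ with $\psi_0\mapsto\psi_1\mapsto\psi_2\mapsto0$. This action of $\Gamma$ commutes with $G$ and $T$. Let $X$ be $\F$ or $V$. By Lemma \ref{L_Tr}, $H^*(\Gamma,P\otimes X)$ is $S^{(1)}\otimes X$, placed in dimension $0$. By Lemma \ref{L_acyc}, $H^*(G,P\otimes X)$ also lies in dimension $0$. So the two inflation maps are isomorphisms
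\[
H^*(G,S^{(1)}\otimes X)\cong H^*(G\times\Gamma,P\otimes X)\cong H^*\big(\Gamma,(P\otimes X)^G\big),
\]
and they respect products and the action of $T$.

On $P^G=Q$ the derivation acts by $\pi_{01}\mapsto\pi_{02}\mapsto\pi_{12}\mapsto0$, and $\pi_{01}$ has height $1$. Thus Lemma \ref{L_Tr} applies a second time. It shows that $H^*(\Gamma,Q)$ is the polynomial algebra on the classes $\phi_j=(\pi_{01})_j^3\,\kappa$.

Next, Lemma \ref{L_inv} gives an exact sequence
\[
0\longrightarrow Q\rho\longrightarrow Q\otimes\langle\varepsilon_0,\varepsilon_1,\varepsilon_2\rangle\longrightarrow(P\otimes V)^G\longrightarrow0.
\]
Its middle term is a free $\Gamma$-module. The element $\rho$ has height $3$, and $\partial\rho=0$. So the connecting map identifies $H^{*}(\Gamma,(P\otimes V)^G)$ with $H^{*+1}(\Gamma,Q\rho)=\Phi\cdot\rho\kappa$. Let $\nu$ correspond to $\rho\kappa$.

Finally, $\tau$ multiplies $\pi_{01}(s)$ by $\tau(s)^2$, and $\rho$ by $\tau(0)^3$.
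\end{proof}

\section{\bf Computing the algebra $\Hr^*(L_{-1})$}\label{s_W}

The cube of the derivation $e_i$ is $e_{3i}$ if $3\mid i$, and $0$ otherwise. So each $L_k$ is a restricted Lie algebra, and its restricted enveloping algebra $u(L_k)$ has finite-dimensional homogeneous components.

\begin{definition}
The \emph{restricted cohomology} $\Hr^*(L_k,X)$ with coefficients in a finite-dimensional graded $u(L_k)$-module $X$ is the cohomology of the cobar complex of the coalgebra $u(L_k)^*$ with coefficients in $X$. We omit $X$ when $X=\F$.
\end{definition}

The fields $e_{-1},e_0,e_1$ span $\mathfrak{sl}_2$. With $s=t^3$ we have $e_{3j+i}=s^je_i$, so $W=\mathfrak{sl}_2\otimes\F[s]$ as a restricted Lie algebra. Hence $u(W)^*$ is the algebra of functions on the Frobenius kernel of $G$. Shapiro's lemma gives an isomorphism, compatible with products,
\begin{equation}\label{shapiro}
\Hr^*(W,X)\cong H^*\big(G,\F[G]^{(1)}\otimes X\big),\qquad X=\F\ \text{or}\ V.
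\end{equation}
(Both statements follow by passing to the limit from the smooth groups $SL_2(\F[s]/(s^N))$.)

The algebra $W$ is bigraded. We record the bidegree of $e_{3j+i}$, $|i|\le1$, and of the dual cochain, by the \emph{weight} $x_1^{j+i}x_2^j$. The degree is recovered by setting $x_1=x$ and $x_2=x^2$. The module $V$ has the weights $x_1^{\pm1/2}$. From now on
\[
y=x_1^3,\qquad v=x_1^3x_2^3.
\]

Put $R=\Hr^*(W)$ and $O=\Hr^*(W,V)$. Let $\Phi_n\subset\Phi$ consist of the forms of degree $n$ in the $\phi_j$. Below we identify $S^{(1)}$ with $S$, so that $a_j,b_j,\tau$ stand for $a_j^3,b_j^3,\bar\tau$.

\begin{proposition}\label{P_RO}
The algebra $R$ lies in even dimensions, and the module $O$ in odd dimensions. There are isomorphisms, compatible with products,
\[
R^{2n}\cong\Phi_n\,\square\,S_{2n}\subset\Phi\otimes S,\qquad
O^{2n+1}\cong\Phi_n\nu\,\square\,S_{2n+1}\subset\Phi\nu\otimes S.
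\]
The Poincar\'e series of these spaces are
\begin{equation}\label{chRO}
\ch R^{2n}=\frac{y^{-n}\,h_{2n}(y)}{(v)_n},\qquad
\ch O^{2n+1}=\frac{y^{-n-1/2}\,h_{2n+1}(y)}{(v)_n}.
\end{equation}
The algebra $R$ is an integral domain generated by $R^2$. The $R$-module $O$ is torsion-free of rank one, and is generated by $O^1$.
\end{proposition}

\begin{proof}
Filter the coefficients in \eqref{shapiro} as in Lemma \ref{L_PW}. The functor of Definition \ref{D_box} is exact, so
\[
H^*\big(G,K_m^{(1)}\otimes X\big)=H^*\big(G,S_m^{(1)}\otimes X\big)\,\square\,S_m.
\]
By Proposition \ref{P_tw}, this space lies in dimension $m$. For $X=\F$ it vanishes when $m$ is odd, and for $X=V$ it vanishes when $m$ is even. So the spectral sequence of the filtration degenerates, and a single quotient contributes to each dimension. This gives the isomorphisms. They respect products because the filtration does.

The bigrading of $W$ comes from the rescaling of $s$ and from conjugation by diagonal matrices. On the right side of \eqref{shapiro} the latter acts by right translations, that is, on the factor $S$ of $\Phi\otimes S$. Hence $\phi_j,a_j,b_j,\nu$ have the weights $v^j,\ v^jy^{1/2},\ v^jy^{-1/2},\ 1$, respectively, for a suitable ordering of the basis of $V$.

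By the formulas for the action of $T$, the space $(R^{2n})^*=\Lambda_n\otimes_{\Lambda_{2n}}S_{2n}^*$ consists of the functions on the scheme of triples of divisors
\[
(Z,Z_1,Z_2),\qquad\deg Z=n,\qquad Z_1+Z_2=2Z.
\]
For $(O^{2n+1})^*$ the condition is $Z_1+Z_2=2Z+[0]$. Both spaces are free $\Lambda_n$-modules. Their summands with $\deg Z_1=i$ have graded ranks $\gb{2n}i$ and $\gb{2n+1}i$. This proves \eqref{chRO}.

The maps dual to the multiplications $(R^2)^{\otimes n}\to R^{2n}$ and $(R^2)^{\otimes n}\otimes O^1\to O^{2n+1}$ are $\Lambda_n$-linear. Suppose that $Z$ consists of distinct nonzero points. Then a decomposition of $2Z$, or of $2Z+[0]$, is the same as a decomposition at each point. So, over this open set, the dual maps are pull-backs under the \'etale covering that orders the points of $Z$. They are therefore injective there, and by freeness they are injective. Thus $R^2$ generates $R$, and $O^1=\langle\nu a_0,\nu b_0\rangle$ generates $O$.

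Finally, $\Phi\otimes S$ is a polynomial algebra, so $R$ is a domain and $O$ is torsion-free. The relation $(\phi_0a_0b_0)\cdot\nu a_0=(\phi_0a_0^2)\cdot\nu b_0$ shows that $O$ has rank one.
\end{proof}

\begin{theorem}\label{T_W}
Let $p=3$. The algebra $\Hr^*(L_{-1})$ is an integral domain. It is generated by $2$-dimensional classes $f_i$ of degree $3i$, $i\ge-1$, and $\omega_j$ of degree $9j$, $j\ge1$. Put
\[
X_-=\sum_{j\ge0}f_{3j-1}s^j,\quad X_0=\sum_{j\ge0}f_{3j}s^j,\quad X_+=\sum_{j\ge0}f_{3j+1}s^j,\quad\Omega=\sum_{j\ge0}\omega_{j+1}s^j.
\]
Its defining relations, as a commutative algebra, are the coefficients of the identities
\begin{gather*}
X_-X_+=X_0^2,\qquad\Omega^2=(X_0')^2-X_-'X_+',\qquad 2\,\Omega X_0=X_+X_-'-X_+'X_-,\\
\Omega X_-=X_0X_-'-X_0'X_-,\qquad\Omega X_+=X_+X_0'-X_+'X_0,
\end{gather*}
where the prime denotes $d/ds$. The Poincar\'e series of $\Hr^{2n}(L_{-1})$ is $x^{-3n}h_{2n}(x^3)/(v)_n$ with $v=x^9$.
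\end{theorem}

\begin{proof}
Define series with coefficients in $\Phi_1\otimes S_2$ by
\[
X_-=\phi\,b^2,\qquad X_0=\phi\,ab,\qquad X_+=\phi\,a^2,\qquad\Omega=\phi\,(ab'-a'b).
\]
On each of them the substitution $\phi\mapsto\tau^2\phi$ has the same effect as $(a,b)\mapsto(\tau a,\tau b)$. So their coefficients lie in $R^2$. These coefficients are linearly independent: they are separated by weight, except that $X_0$ and $\Omega$ are separated by the symmetry $a\leftrightarrow b$. By \eqref{chRO} they form a basis of $R^2$. The five identities are checked by substitution.

Let $\widetilde R$ be the algebra with these generators and relations. It maps onto $R$, so it suffices to bound its Poincar\'e series from above. Filter $\widetilde R$ by assigning to the coefficients of $X_0,X_-,X_+,\Omega$ the orders $0,2,2,3$. In $\operatorname{gr}\widetilde R$ we have
\[
X_-X_+=X_-'X_+=\Omega X_-=\Omega X_+=\Omega^2=0.
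\]
Consider the span of the monomials with $i,j,c,l$ factors from $X_-,X_+,X_0,\Omega$, respectively. Evaluate a functional on this span on the product
\[
\textstyle\prod_{\alpha\le i}X_-(\xi_\alpha)\prod_{\beta\le j}X_+(\eta_\beta)\prod_{\gamma\le c}X_0(\theta_\gamma)\prod_{\lambda\le l}\Omega(\zeta_\lambda).
\]
The result is a polynomial, symmetric in each group of variables, that determines the functional. By the relations it is divisible by
\[
\textstyle\prod(\xi_\alpha-\eta_\beta)^2\,\prod(\zeta_\lambda-\xi_\alpha)\,\prod(\zeta_\lambda-\eta_\beta)\,\prod_{\lambda<\mu}(\zeta_\lambda-\zeta_\mu)^2.
\]
Therefore the coefficient of $y^r$ in $\ch\widetilde R^{2n}$ is at most
\[
\sum_{\substack{i+j+c+l=n\\ j-i=r}}\frac{v^{ij+(i+l)(j+l)}}{(v)_i(v)_j(v)_c(v)_l}
=\frac1{(v)_n}\sum_{m\ge0}v^{m(m+r)}\gb nm\gb n{m+r}
=\frac1{(v)_n}\gb{2n}{n+r}.
\]
Here $m=i+l$, and both equalities are instances of the Vandermonde formula for Gaussian binomial coefficients. The result agrees with \eqref{chRO}.
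\end{proof}

\section{\bf Computing the spaces $\Hr^*(L_0)$ and $\Hr^*(L_1)$}\label{s_L1}

Write $\Hr^*(L_1)=M_0\oplus M_1\oplus M_2$, where $M_c$ is the sum of the components of degree $\equiv c\pmod3$.

\begin{theorem}\label{T_L1}
Let $p=3$. The space $M_0$ lies in even dimensions, and $M_1$ and $M_2$ lie in odd dimensions. There are isomorphisms of algebras
\[
\Hr^*(L_0)\cong M_0\cong\Hr^*(L_{-1})/(f_{-1},f_0).
\]
The $M_0$-modules $M_1$ and $M_2$ are generated by the $1$-dimensional classes dual to $e_1$ and $e_2$, respectively. For $q\ge1$ and $d=\lfloor3q/2\rfloor$,
\begin{equation}\label{bigr}
\ch\Hr^q(L_1)=\frac{x_1^{d}\,h_{q-1}(x_2^3)+x_2^{d}\,h_{q-1}(x_1^3)}{(v)_{\lfloor q/2\rfloor}}.
\end{equation}
In particular, formula \eqref{main} holds.
\end{theorem}

\begin{proof}
For a monomial $w$, let $wX$ denote the space $X$ with all weights multiplied by $w$. The algebra $u(\F e_0)$ is semisimple, and $e_0$ acts on a class of degree $n$ as $-n$. Hence
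\[
\Hr^*(L_0)=M_0,\qquad\Hr^*(L_0,x_1^{1/2}\F)=x_1^{1/2}M_1,
\]
where $x_1^{1/2}\F$ is the one-dimensional quotient of the $L_0$-module $V$. For the second equality note that $n+\frac12\equiv0\pmod3$ exactly when $n\equiv1$.

Let $Y$ and $Y'$ be the $u(W)$-modules coinduced from the $u(L_0)$-modules $\F$ and $x_1^{1/2}\F$. The ideal $L_2$ acts on them by zero. They are the three-dimensional coinduced modules of $\mathfrak{sl}_2$, and there are exact sequences
\[
0\to\F\to Y\to y^{-1/2}V\to0,\qquad0\to V\to Y'\to y^{-1/2}\F\to0.
\]
By Shapiro's lemma, $\Hr^*(W,Y)=M_0$ and $\Hr^*(W,Y')=x_1^{1/2}M_1$. The connecting maps
\[
\beta\colon y^{-1/2}O\longrightarrow R,\qquad\beta'\colon y^{-1/2}R\longrightarrow O
\]
are $R$-linear and raise the dimension by $1$. Their sources contain elements of negative degree, namely $\nu b_0$ and $1$, while $M_0$ and $x_1^{1/2}M_1$ contain none. So both maps are nonzero. By Proposition \ref{P_RO}, they are maps between torsion-free modules of rank one over a domain. Hence they are injective, and
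\[
M_0=\operatorname{coker}\beta,\qquad x_1^{1/2}M_1=\operatorname{coker}\beta'.
\]
Thus $M_0$ is even and $M_1$ is odd. The module $O$ is generated by $O^1$, and $\beta(y^{-1/2}O^1)=\langle f_{-1},f_0\rangle$ by weights. This gives the description of $M_0$. For the same reason $M_1$ is generated by its $1$-dimensional part, which is spanned by the class dual to $e_1$.

Pascal's rule for Gaussian binomial coefficients gives
\[
h_{m+1}(y)-h_m(y)=y^{m+1}h_m(v/y),\qquad\text{where}\quad v/y=x_2^3.
\]
Combining this with \eqref{chRO}, we obtain
\begin{align*}
\ch M_0^{2n}&=\frac{y^{-n}\big(h_{2n}(y)-(1-v^n)h_{2n-1}(y)\big)}{(v)_n}
=\frac{x_1^{3n}h_{2n-1}(x_2^3)+x_2^{3n}h_{2n-1}(x_1^3)}{(v)_n}\quad(n\ge1),\\
\ch M_1^{2n+1}&=\frac{x_1^{-1/2}y^{-n-1/2}\big(h_{2n+1}(y)-h_{2n}(y)\big)}{(v)_n}
=\frac{x_1^{3n+1}h_{2n}(x_2^3)}{(v)_n}\quad(n\ge0).
\end{align*}

Finally, the map $e_{3j+1}\leftrightarrow e_{3j+2}$, $e_{3j}\mapsto-e_{3j}$ is an automorphism of the restricted Lie algebra $L_1$. It exchanges $x_1$ with $x_2$, preserves $M_0$, and exchanges $M_1$ with $M_2$. This gives the statements about $M_2$ and completes the proof of \eqref{bigr}.
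\end{proof}

For example, the Poincar\'e series of $\Hr^q(L_1)$ for $q=1,2,3$ are
\[
x+x^2,\qquad\frac{x^3+x^6+2x^9}{1-x^9},\qquad
\frac{x^4+x^8+x^{10}+x^{11}+x^{14}+x^{16}+x^{19}+x^{20}}{1-x^9}.
\]

\begin{corollary}\label{C_9}
Let $p=3$, and let $i=4,2,1$ for $n\equiv0,1,2\pmod3$, respectively. Then $\sum_q\dim\Hr^q(L_1)_{(n)}$ is the number of partitions of $\lfloor n/3\rfloor$ into parts not congruent to $0$ or $\pm i$ modulo $9$.
\end{corollary}

\begin{proof}
By Theorem \ref{T_L1}, all classes of a given degree have dimensions of the same parity. So the sum is the absolute value of the coefficient of $x^n$ in the Euler characteristic
\[
\frac1{\ch u(L_1)}=\prod_{j\ge1}\frac{1-x^j}{1-x^{3j}}=\frac{1}{(x^3;x^3)_\infty}\sum_{m\in\mathbb Z}(-1)^mx^{(3m^2-m)/2}.
\]
Split the sum according to $m$ modulo $3$ and apply the Jacobi triple product identity to each part. The result is $\Pi_4-x\,\Pi_2-x^2\,\Pi_1$, where $\Pi_i=\prod(1-x^{3j})^{-1}$ over the positive integers $j\not\equiv0,\pm i\pmod9$.
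\end{proof}

The dissection just used, and the resulting signs $+,-,-$ of the coefficients of $\prod_{3\nmid j}(1-x^j)$, are known in the theory of partitions (see \cite{A2}). Theorem \ref{T_L1} is related to them as Goncharova's theorem is related to Euler's pentagonal theorem.

\end{document}
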